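\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\msg}{\mathsf{m}}
\newcommand{\KL}{\mathsf{D}}
\newcommand{\htop}{h_{\rm top}}

\begin{document}

\title{A Coding Theorem for Active Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The capacity of an active channel, a network of dynamical systems, has been
defined through a mutual information rate estimated from Lyapunov exponents.
That rate has not been tied to the reliable transmission of messages. We prove
a coding theorem for a network in which one element receives a weak stimulus
through a noisy link of Shannon capacity $c$, and another element is read with
finite precision. If the transmitter can monitor the stimulus that it actually
delivers, the capacity of a hyperbolic network is
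$\min_{0\le t\le1}[tc+P(t)]$, where $P$ is the pressure of the unstable
Jacobian. It equals $c$ up to the Kolmogorov-Sinai entropy and saturates at the
topological entropy. These two regimes need no hyperbolicity, and we establish
them for chains of electrically coupled Hindmarsh-Rose neurons. If the
transmitter has no feedback, or only feedback from the receiver, the capacity of
a hyperbolic network is zero at every signal-to-noise ratio. For two coupled
chaotic maps we show that complete synchronization lowers the capacity, even
though the pair is not self-excitable.
\end{abstract}

\maketitle

\section{INTRODUCTION}

How fast can messages be sent through a chaotic network by stimulating one
element weakly and watching another? The network amplifies the stimulus until
it becomes visible, but it amplifies the accompanying noise just as well. Which
of the two effects wins?

Baptista and Kurths \cite{BK} asked whether Shannon's theorem \cite{shannon}
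applies to such an {\it active channel}. They defined its capacity as the
maximum, over the coupling strengths, of a mutual information rate (MIR) between
two elements. Under a heuristic hypothesis they wrote this rate as a difference
of Lyapunov exponents, $\lambda^{\parallel}-\lambda^{\perp}$. They bounded it by
the Kolmogorov-Sinai (KS) entropy, and concluded that networks that are not
self-excitable transmit best when completely synchronized. Later work recast the
difference of exponents as an upper bound for the MIR \cite{bounds} and used it
to rank network topologies \cite{topologies,brain}. These quantities describe
the dependence between two elements that are left alone. They do not say how
many messages can be decoded.

Messages are the subject of communication with chaos, where small controls
select an orbit and the topological entropy plays the role of the capacity
\cite{HGO,BLG}. In that formula the control is free of charge. Its price is known
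for linear systems: stabilization through a white-noise link requires a capacity
equal to the sum of the unstable exponents \cite{elia,BMF}. For hyperbolic sets,
Kawan \cite{kawan} bounded the data rate needed for confinement by a pressure.
Signalling through general nonlinear stochastic systems has been characterized
by optimizations over all control strategies \cite{charalambous}. To our
knowledge, the reliable rate of a chaotic network has not been calculated as a
function of the available power.

We calculate it here in the limit of weak stimuli, proving both that the rate
can be reached and that it cannot be exceeded. The topological entropy appears
as the high-power end of the capacity curve. The KS entropy does not bound the
curve. It marks the point up to which the network loses none of the capacity of
the link that feeds it. We also find that transmission depends entirely on what
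the transmitter is allowed to see. Section \ref{sec:cap} states the results,
Secs.~\ref{sec:maps}--\ref{sec:neurons} apply them to the three kinds of channel
considered in Ref.~\cite{BK}, and the Appendixes contain the proofs.

\section{RATE OF RELIABLE TRANSMISSION}

The state of the network lies in $M=\mathbb T^{d_1}\times\mathbb R^{d_2}$, with
$d=d_1+d_2$. Time is divided into slots of unit length, and information is
measured in nats. The transmitter chooses a signal $u(t)$, which is corrupted by
white noise, so that the integrated stimulus is
\begin{equation}
V(t)=\int_0^t u(s)\,ds+W(t),
\end{equation}
with $W$ a standard Brownian motion. Let $V_k(t)=V(k+t)-V(k)$, $0\le t\le1$, be
the stimulus in slot $k$. It belongs to the space of continuous paths starting
at zero, with the supremum norm $\|\cdot\|$. From a fixed state $X_0$, the
network and the readings of the receiver obey
\begin{equation}
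X_{k+1}=\Phi(X_k,\epsilon V_k),\qquad
Y_k=\gamma(X_k,\epsilon V_k)+\delta\,\xi_k .
\label{model}
\end{equation}
The map $\Phi$ is continuously differentiable, and $F=\Phi(\cdot,0)$ is the
unforced network. For coupled maps $\Phi(x,w)=F(x)+b\,w(1)$, where the vector
$b$ selects the stimulated element. For coupled oscillators $\Phi$ is the
time-one map of $\dot X=f(X)+b\,\dot w$. The observable $\gamma$ is bounded and
continuous, with values in a Euclidean space or in $\ell^2$. The coordinates of
the $\xi_k$ are independent standard normal variables.

A {\bf code} of length $n$ and rate $R$ has at least $e^{nR}$ equally likely
messages $\msg$, an encoder that produces $u$, and a decoder that guesses $\msg$
from $Y=(Y_0,\dots,Y_{n-1})$. The power is limited by
\begin{equation}
\tfrac12\,\EE\int_0^n u^2\,dt\le nc .
\label{power}
\end{equation}
Thus $c$ is the Shannon capacity of the bare link from $u$ to $V$. It does not
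depend on $\epsilon$, which scales signal and noise together.

An encoder has {\bf local feedback} if $u(t)$ is a function of $\msg$ and of the
past of $V$. The resulting equation for $V$ is understood in the weak sense. It
has {\bf receiver feedback} if the signal in slot $k$ is a function of $\msg$ and
$Y_0,\dots,Y_{k-1}$. The second kind is feedback in Shannon's sense. Both kinds
include encoders with no feedback.

The {\bf capacity} $C_{\epsilon,\delta}(c)$ is the supremum of the rates at which
codes with local feedback have error probability tending to zero as
$n\to\infty$. We write $C^{\rm rec}_{\epsilon,\delta}(c)$ for the same quantity
with receiver feedback. We are interested in stimuli too weak to be seen without
amplification, and so we set
\begin{equation}
\underline C(c)=\liminf_{\delta\to0}\,\liminf_{\epsilon\to0}
C_{\epsilon,\delta}(c),\qquad
\overline C(c)=\limsup_{\delta\to0}\,\limsup_{\epsilon\to0}
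C_{\epsilon,\delta}(c).
\end{equation}
When they agree, their common value is the {\bf weak-stimulus capacity} $C(c)$.

\section{INFORMATION CAPACITY, ENTROPY, AND PRESSURE}\label{sec:cap}

We make four assumptions on the network.

{\bf (A1) Dissipation.} For some norm $|\cdot|_*$ of the $\mathbb R^{d_2}$ part
of the state, some $\theta_0<1$ and some $K_0$,
$|\Phi(x,w)|_*\le\theta_0|x|_*+K_0(1+\|w\|^2)$. The bounded complete orbits of
$F$ then form a compact set $\mathcal A=F(\mathcal A)$.

{\bf (A2) Stabilizability.} For each $x\in\mathcal A$ and $v\ne0$, some input
makes the solution of
\begin{equation}
\zeta_{k+1}=DF(F^kx)\,\zeta_k+D_w\Phi(F^kx,0)\,w_k,\qquad \zeta_0=v,
\label{linear}
\end{equation}
shorter than $v$ at some time.

{\bf (A3) Reachability.} For each compact set and each $r>0$ there is an $m$ such
that every state of the set can be driven, in exactly $m$ slots, to a distance
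less than $r$ from any given point of $\mathcal A$.

{\bf (A4) Observability.} Different complete orbits $(x_k)_{k\in\mathbb Z}$ in
$\mathcal A$ give different sequences $(\gamma(x_k,0))_{k\in\mathbb Z}$.

For an $F$-invariant probability measure $\mu$, let $h(\mu)$ be its entropy and
$\lambda^+(\mu)$ the $\mu$-average of the sum of the positive Lyapunov exponents.
Both are affine in $\mu$ and are averages over the ergodic components. Ruelle's
inequality gives $h(\mu)\le\lambda^+(\mu)$ \cite{ruelle}, and the topological
entropy on $\mathcal A$ is $\htop=\sup_\mu h(\mu)$ \cite{walters}. We put
$\lambda_{\max}=\sup_\mu\lambda^+(\mu)$.

The {\bf KS entropy} of the network, $H_{KS}$, is the supremum of $h(\mu)$ over
the measures that obey Pesin's identity $h(\mu)=\lambda^+(\mu)$, or zero if there
are none. These include the Sinai-Ruelle-Bowen measures \cite{ER}. Finally, let
\begin{equation}
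G(c)=\sup\{\theta h(\mu):\ 0\le\theta\le1,\ \theta\lambda^+(\mu)\le c\},
\qquad P(t)=\sup_\mu\,[h(\mu)-t\lambda^+(\mu)].
\end{equation}
The pairs $(\theta\lambda^+(\mu),\theta h(\mu))$ form a convex set, so $G$ is
concave. It is also nondecreasing.

\medskip\noindent{\bf Theorem 1.} {\it Under {\rm (A1)--(A4)}, for every $c>0$,
\begin{equation}
G(c)\le\underline C(c)\le\overline C(c)\le\min(c,\htop).
\label{thm1}
\end{equation}
In particular, $C(c)=c$ if $c\le H_{KS}$, and $C(c)=\htop$ if
$c\ge\lambda_{\max}$.}
\medskip

The last sentence holds because $G(c)=\min(c,\htop)$ in these two ranges. By
concavity, if $H_{KS}<\htop$ then $G(c)>H_{KS}$ for every $c>H_{KS}$. Rates above
the KS entropy are then achievable.

To find the rest of the curve we use the chain recurrent set $\mathcal R$. It
consists of the points that lie on a periodic $r$-pseudo-orbit for every $r>0$,
where an $r$-pseudo-orbit is a sequence with $\dist(Fx_k,x_{k+1})\le r$. It is a
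compact invariant subset of $\mathcal A$ and carries all invariant probability
measures.

{\bf (H) Hyperbolicity.} On $\mathcal R$ there is a continuous field of subspaces
$E(x)$, of locally constant dimension, with $DF(x)E(x)\subset E(Fx)$. The norm of
$DF^n$ on $E$ grows subexponentially, uniformly in $x$. The induced maps
$\mathbb R^d/E(x)\to\mathbb R^d/E(Fx)$ are invertible, and their products expand
at a uniform exponential rate.

This covers expanding maps, and Axiom A diffeomorphisms and flows without cycles.
If $\phi(x)$ is the logarithm of the absolute determinant of the induced map,
then $\lambda^+(\mu)=\int\phi\,d\mu$, and $P(t)$ is the topological pressure of
$-t\phi$.

\medskip\noindent{\bf Theorem 2.} {\it Under {\rm (A1)--(A4)} and {\rm (H)}, for
every $c>0$,
\begin{equation}
C(c)=G(c)=\min_{0\le t\le1}\,[\,tc+P(t)\,].
\label{thm2}
\end{equation}
Moreover, $\lim_{\epsilon\to0}C^{\rm rec}_{\epsilon,\delta}(c)=0$ for every $c$
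and every $\delta>0$.}

\medskip\noindent{\bf Corollary.} {\it Suppose in addition that $h$ is upper
semicontinuous, as it is for expansive or $C^\infty$ maps
\cite{walters,newhouse}. Then $C(c)=c$ if and only if $c\le H_{KS}$.}
\medskip

Indeed, if $G(c)=c$, a limit point of a maximizing sequence satisfies
$\theta h(\mu)\ge c\ge\theta\lambda^+(\mu)$. Ruelle's inequality then forces
$h(\mu)=\lambda^+(\mu)\ge c$.

The idea behind Eq.~(\ref{thm2}) is that orbits serve as codewords. A measure
$\mu$ supplies about $e^{nh(\mu)}$ distinguishable orbits, and holding the
network on one of them against the noise costs $n\lambda^+(\mu)$ of the budget
$nc$. The same tradeoff is familiar from noiseless channels with costly symbols
\cite{JH} and from the multifractal analysis of Lyapunov exponents \cite{weiss}.
What has to be proved is that a noisy network behaves in this way, and that no
other strategy does better.

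{\it The weak-stimulus capacity depends only on the unforced dynamics and on $c$.
It is the same for every choice of transmitter and receiver that satisfies the
assumptions of Theorem 2. Without local feedback, a hyperbolic network conveys a
weak stimulus at rate zero, however large the signal-to-noise ratio.}

\section{THE CHAOTIC CHANNEL}\label{sec:maps}

Consider two doubling maps on the circle,
\begin{align}
x_{k+1}&=2x_k+\frac{\kappa}{2\pi}\sin2\pi(y_k-x_k)+\epsilon V_k(1),\nonumber\\
y_{k+1}&=2y_k+\frac{\kappa}{2\pi}\sin2\pi(x_k-y_k),\label{maps}
\end{align}
where the receiver reads $\gamma=(\cos2\pi y,\sin2\pi y)$. This is a smooth
version of the chaotic channel of Ref.~\cite{BK}. It has the same exponents on
the synchronization manifold, $\ln2$ and $\ln(2-2\kappa)$, when $\kappa$ is twice
the coupling used there. Appendix \ref{app:ex} verifies (A1)--(A4) and (H) for
$0<\kappa<\pi/4$, $\kappa\ne1/2$.

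Without stimulus, the sum $x+y$ is doubled, and the difference $\Delta=x-y$
follows the circle map $g(\Delta)=2\Delta-(\kappa/\pi)\sin2\pi\Delta$, a covering
of degree two. The passage to sum and difference is two-to-one and preserves
entropies and exponents. Hence $\htop=\ln4$ and
\begin{equation}
C(c)=\min_{0\le t\le1}\,[\,tc+(1-t)\ln2+P_g(t)\,],
\label{mapcap}
\end{equation}
where $P_g$ is the function $P$ of the map $g$. Coupling never raises the entropy
above its uncoupled value $\ln4$, so the pair is not self-excitable.

For $\kappa<1/2$ the pair is expanding, and every invariant measure has
$\ln(4-4\kappa)\le\lambda^+\le\ln(4+4\kappa)$. A measure obeying Pesin's identity
exists (Appendix \ref{app:upper}). Therefore
\begin{equation}
C(c)=c\quad\text{for } c\le\ln(4-4\kappa),\qquad
C(c)=\ln4\quad\text{for } c\ge\ln(4+4\kappa).
\end{equation}

For $1/2<\kappa<\pi/4$ the fixed point $\Delta=0$ attracts everything except a
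Cantor set $\Lambda$, on which $g$ expands. Almost every initial condition
synchronizes completely. By Bowen's formula \cite{falconer}, the pressure of
$-t\ln g'$ on $\Lambda$ vanishes at the Hausdorff dimension $t=D_H\in(0,1)$ of
$\Lambda$. There is also an invariant measure $\nu$ on $\Lambda$ with exponent
$\lambda_\nu>0$ and entropy $D_H\lambda_\nu$. Taking $t=D_H$ in
Eq.~(\ref{mapcap}) gives
\begin{equation}
C(c)\le\ln2+D_H\,(c-\ln2).
\label{sync}
\end{equation}
Combining Lebesgue measure for the sum with mixtures of $\nu$ and the fixed point
for the difference shows that equality holds for
$\ln2\le c\le\ln2+\lambda_\nu$. Below this range $C(c)=c$, and $H_{KS}=\ln2$.

{\it For any $c$ between $\ln2$ and $\ln4$, a sufficiently weak nonzero coupling
transmits at the full rate $c$, while every synchronizing coupling in the range
above falls short of it. So desynchronization can favor reliable transmission
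even without self-excitability. The synchronized pair still transmits faster than
its KS entropy, and the first gain beyond $\ln2$ has a slope equal to the
dimension of the set of differences that never synchronize.}

This ordering is opposite to that of $\lambda^{\parallel}-\lambda^{\perp}$, which
vanishes with the coupling and is largest at synchronization. A weak coupling
does no harm here because the receiving element amplifies it. The amplitude
$\epsilon$ needed to approach the limit may depend on $\kappa$.

\section{THE PERIODIC CHANNEL}

The upper bound in Eq.~(\ref{thm1}) uses only (A1). A dissipative network with
$\htop=0$ therefore has $C(c)=0$. On the other hand, $G(c)>0$ for all $c>0$ as
soon as one invariant measure has positive entropy, and that measure need not be
attracting.

{\it Under {\rm (A1)--(A4)}, a network transmits weak stimuli at a positive rate
if and only if $\htop>0$. A network that looks periodic is a usable channel if it
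contains a chaotic saddle.}

\section{THE NEURON CHANNEL}\label{sec:neurons}

Take an open chain of $Q\ge2$ Hindmarsh-Rose neurons \cite{HR} with electrical
coupling $\kappa>0$,
\begin{align}
\dot x_i&=y_i+3x_i^2-x_i^3-z_i+I_i+\kappa\sum_{|j-i|=1}(x_j-x_i)
+\delta_{i1}\,\epsilon\dot V,\nonumber\\
\dot y_i&=1-5x_i^2-y_i,\qquad \dot z_i=-r_sz_i+4r_s(x_i+1.6).\label{hr}
\end{align}
The currents $I_i$ and the slow rate $r_s>0$ are arbitrary. The stimulus is a
current injected into the first neuron. The receiver records $\tanh x_Q(t)$ in
white noise of amplitude $\delta$. This has the form of Eq.~(\ref{model}) when
the record in each slot is expanded in an orthonormal basis of $L^2[0,1]$.
Appendix \ref{app:ex} proves (A1)--(A4) for all parameter values, so Theorem 1
applies.

{\it At high power, the capacity from one end of the chain to the other is the
topological entropy of the entire chain, whatever its length and coupling. For
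$c\le H_{KS}$, the chain is as good as the bare link.}

We do not prove that these entropies are positive for particular parameters, and
we do not claim (H) for neurons.

\section{CONCLUSION}

An active channel obeys a coding theorem. With local feedback, its weak-stimulus
capacity follows the capacity of the input link up to the KS entropy, and it
saturates at the topological entropy. For hyperbolic networks the whole curve is
a Legendre transform of the pressure, and the capacity collapses to zero if the
transmitter sees only what the receiver sees.

The results concern weak stimuli, with noise that enters where the stimulus does.
For networks that are not hyperbolic, we have only the bounds (\ref{thm1}) when
$H_{KS}<c<\lambda_{\max}$, and we have not determined the capacity with receiver
feedback. Independent noise in the unstimulated elements is also left open.

\appendix

\section{The cost of following an orbit}\label{app:track}

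Below, $K$ denotes constants that may change from line to line, $\WW$ is Wiener
measure, and $\KL$ is relative entropy. A path $\omega$ has finite energy if
$\int\dot\omega^2dt<\infty$. We write the solution of Eq.~(\ref{linear}) as
$\zeta_N=DF^N(x)v+\mathcal L_Nw$.

Assumption (A2) implies a uniform statement: there are $K_1$ and $\vartheta<1$
such that, for all $x\in\mathcal A$ and $|v|\le1$, some input $\omega$ gives
\begin{equation}
\int_0^\infty\dot\omega^2\,dt\le K_1,\qquad
|\zeta_k|\le K_1\vartheta^k\quad(k\ge0).
\label{stab}
\end{equation}
To see this, note that by density the input in (A2) may be taken of finite
energy, and that it then works for all nearby pairs $(x,v)$. The pairs with
$|v|=1$ form a compact set. So finitely many inputs suffice to contract every
unit vector by a fixed factor in bounded time. Repeating the step with rescaled
inputs gives Eq.~(\ref{stab}).

Let $\psi_\ell(x)$ be the logarithm of the norm of $DF^\ell(x)$ on the full
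exterior algebra, that is, the sum of the positive parts of the logarithms of its
singular values. The $\psi_\ell$ are continuous, nonnegative and subadditive, and
$\ell^{-1}\int\psi_\ell\,d\mu\to\lambda^+(\mu)$ \cite{ER}. For $n$ a multiple of
$\ell$, put $S_n(x)=\sum_{0\le i<n/\ell}\psi_\ell(F^{i\ell}x)$.

\medskip\noindent{\bf Lemma 1.} {\it Given $\ell\ge1$ and $\eta>0$, there are a
multiple $N$ of $\ell$ and constants $K,\epsilon_0>0$ with the following
property. Let $u=0$, $\epsilon<\epsilon_0$, $x\in\mathcal A$ and
$\dist(X_0,x)\le\epsilon$. For every multiple $n$ of $N$, the event
\begin{equation}
\dist(X_k,F^kx)\le K\epsilon,\quad\|V_k\|\le K\quad(k<n),\qquad
\dist(X_n,F^nx)\le\epsilon
\label{tube}
\end{equation}
has probability at least $\exp[-\eta n-S_n(x)]$.}
\medskip

{\it Proof.} By the Markov property it suffices to treat $n=N$. Consider first
Eq.~(\ref{linear}) driven by $W$, with $|v|\le1$. For large $N$, the path
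$\omega$ of Eq.~(\ref{stab}) gives $|DF^N(x)v+\mathcal L_N\omega|\le1/4$. For a
symmetric set $B$, the Cameron-Martin formula and Jensen's inequality give
$\WW(B+\omega)\ge e^{-K_1/2}\,\WW(B)$. Hence
\begin{equation}
\PP(|\zeta_N|\le\tfrac12)\ge e^{-K_1/2}\,\PP(|\mathcal L_NW|\le\tfrac14)
\ge K^{-1}\det(I+\Gamma)^{-1/2},
\label{ball}
\end{equation}
where $\Gamma$ is the covariance of $\mathcal L_NW$. The last step follows by
confining each principal component to an interval of half-length $1/(4\sqrt d)$.

Put $A_{j,k}=DF^{j-k}(F^kx)$. Then $\Gamma\le K\sum_{k=1}^NA_{N,k}A_{N,k}^T$. By
the Cauchy-Binet formula, $\det(I+\Gamma)$ is at most a constant times a sum of
at most $(Nd+1)^d$ terms
\[
|A_{N,k_1}f_1\wedge\dots\wedge A_{N,k_j}f_j|^2,\qquad
k_1\le\dots\le k_j,\quad j\le d,
\]
with unit vectors $f_i$. Such an exterior product is built by carrying $f_1$ from
time $k_1$ to $k_2$, multiplying by $f_2$, carrying the result to $k_3$, and so
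on up to time $N$. Multiplication by a unit vector does not increase the norm.
Each of the at most $d$ time intervals consists of whole blocks
$[i\ell,(i+1)\ell)$ and fewer than $2\ell$ other steps, and no block is used
twice. Since $\psi_\ell\ge0$, the logarithm of the norm is at most
$S_N(x)+2d\ell\max_{\mathcal A}\psi_1$. Thus
\[
\tfrac12\ln\det(I+\Gamma)\le S_N(x)+\tfrac d2\ln(Nd+1)+K,
\]
with $K$ independent of $N$ and $x$. Fix $N$ so large that the right side of
Eq.~(\ref{ball}) is at least $2\exp[-\eta N-S_N(x)]$.

This bound is uniformly positive in $x$. So for a large enough $K'$, adding the
requirement $\max_{k<N}\|W_k\|\le K'$ removes at most half of it. On that event,
with $v=(X_0-x)/\epsilon$, differentiability of $\Phi$ gives
$(X_k-F^kx)/\epsilon-\zeta_k\to0$ as $\epsilon\to0$. The convergence is uniform
in $k\le N$, $x$, $v$ and the path, and Eq.~(\ref{tube}) follows. $\square$

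\section{Construction of the codes}\label{app:codes}

We use two known facts (Proposition 1 and Theorem 2 of Ref.~\cite{lehec}; the
second is due to F\"ollmer).

(F1) If $u$ is adapted, the law $\PP_V$ of $V=\int u\,dt+W$ satisfies
$\KL(\PP_V\|\WW)\le\frac12\EE\int u^2dt$.

(F2) Every law $\PP_V\ll\WW$ arises in this way from a drift $u$ that is a
function of the past of $V$, with equality in (F1).

In particular, local feedback can produce Wiener measure conditioned on any event
$\mathcal E$ of positive probability, at the cost
$\frac12\EE\int u^2dt=-\ln\WW(\mathcal E)$.

The codebook comes from a counting argument of Gilbert-Varshamov type, as in
Katok's entropy formula \cite{katok}. Let $\gamma_J(x)$ denote the first $J$
coordinates of $\gamma(x,0)$.

\medskip\noindent{\bf Lemma 2.} {\it Let $\mu$ be ergodic and $\eta>0$. There are
$\ell,J\ge1$ and $\rho,p>0$ such that, for every large multiple $n$ of $\ell$,
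some set $\mathcal C_n\subset\mathcal A$ of at least $e^{n(h(\mu)-\eta)}$ points
has the following properties. Each $x\in\mathcal C_n$ has
$S_n(x)\le n(\lambda^+(\mu)+\eta)$. For distinct $x,x'\in\mathcal C_n$,
$|\gamma_J(F^kx)-\gamma_J(F^kx')|>\rho$ for more than $pn$ values of $k<n$.}
\medskip

{\it Proof.} Choose $\ell$ with
$\int\psi_\ell\,d\mu\le\ell(\lambda^+(\mu)+\eta/2)$. By Markov's inequality, the
bound on $S_n$ holds on a set of measure at least some $q_0>0$ independent of $n$.

By (A4), the process $\gamma(x_k,0)$ generates the natural extension of $\mu$.
Hence there are $J$ and a finite partition $\mathcal Q$ of $\mathbb R^J$ into
boxes such that the process of boxes visited by $\gamma_J(F^kx)$ has entropy
greater than $h(\mu)-\eta/4$. We can choose the faces of the boxes to have
probability zero. Take $p<1/4$ so small that at most $e^{n\eta/4}$ words of
length $n$ differ from a given word in at most $2pn$ places. Then take $\rho$ so
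small that the closed $\rho$-neighborhood of the faces has probability less than
$p$.

Let $\mathcal G$ be the set of points that satisfy the bound on $S_n$, visit this
neighborhood at most $pn$ times, and have a word of probability at most
$e^{-n(h(\mu)-\eta/2)}$. The Birkhoff and Shannon-McMillan-Breiman theorems give
$\mu(\mathcal G)\ge q_0/2$ for large $n$. Let $\mathcal C_n$ be a maximal subset
of $\mathcal G$ with the required separation. The word of any point of
$\mathcal G$ differs from that of some point of $\mathcal C_n$ in at most $2pn$
places. Therefore
$q_0/2\le|\mathcal C_n|\,e^{n\eta/4}e^{-n(h(\mu)-\eta/2)}$. $\square$

\medskip
{\it Proof of the lower bound in Theorem 1.} Let $0<R<G(c)$. By ergodic
decomposition there are finitely many ergodic measures $\mu_i$, weights
$\theta_i>0$ with $\sum\theta_i\le1$, and $\eta>0$ such that
\begin{equation}
\sum_i\theta_i\,[h(\mu_i)-\eta]>R,\qquad
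\sum_i\theta_i\,[\lambda^+(\mu_i)+2\eta]<c .
\label{share}
\end{equation}
Apply Lemma 2 to each $\mu_i$, and then Lemma 1 with the resulting $\ell_i$. This
gives $J_i,\rho_i,p_i$ and $N_i$. Take $\delta$ so small that the reading noise
in the first $J_i$ coordinates has length greater than $\rho_i/4$ with
probability at most $p_i/4$. Take $\epsilon$ so small that Lemma 1 applies, and
that Eq.~(\ref{tube}) implies
$|\gamma(X_k,\epsilon V_k)-\gamma(F^kx,0)|\le\rho_i/4$. Both are now fixed.

Apply (A3) with $r=\epsilon$ to the union of $\{X_0\}$ and the closed
$1$-neighborhood of $\mathcal A$. Since $\WW$ has full support, the noise alone
carries any of these states to within $\epsilon$ of any target in $\mathcal A$,
in $m$ slots, with positive probability. This probability is lower semicontinuous
in the state and the target, so it is at least some $p_0>0$.

Let $n_i$ be the largest multiple of $N_i$ not exceeding $\theta_in-m$. A message
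is a choice of one point $x^{(i)}$ from the set $\mathcal C_{n_i}$ of each
$\mu_i$. For large $n$ there are at least $e^{nR}$ messages. Let
$\mathcal E_\msg$ be the event that, for each $i$ in turn, the network comes
within $\epsilon$ of $x^{(i)}$ in $m$ slots and then follows its orbit for $n_i$
slots as in Eq.~(\ref{tube}). By the Markov property and Eq.~(\ref{share}),
\[
-\ln\WW(\mathcal E_\msg)\le
\sum_i\big\{n_i[\lambda^+(\mu_i)+2\eta]-\ln p_0\big\}\le nc
\]
for large $n$. The encoder uses (F2) to produce $\WW(\,\cdot\,|\mathcal E_\msg)$,
and so it meets Eq.~(\ref{power}).

Now $\mathcal E_\msg$ occurs with probability one. By the law of large numbers,
with probability tending to one, the first $J_i$ coordinates of the readings in
stage $i$ are within $\rho_i/2$ of $\gamma_{J_i}(F^kx^{(i)})$ in all but
$p_in_i/2$ slots. By Lemma 2 no other codeword has this property, so the message
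is decoded. Hence $\underline C(c)\ge R$. $\square$

\section{The probability of an itinerary}\label{app:volume}

The next estimate adapts the volume lemma of Bowen and Ruelle \cite{BR}. Related
estimates underlie Kifer's work on small random perturbations \cite{kifer}. We
need a version in which the noise acts on one element only, and which is uniform
over deterministic signals. Let $\WW^\omega$ be the law of $\omega+W$.

\medskip\noindent{\bf Lemma 3.} {\it Assume {\rm (A1)}, {\rm (A2)} and {\rm (H)}.
Given $\eta>0$, there are $s>0$ and $K$ such that, for all
$a_0,\dots,a_\ell\in\mathcal R$, all $X_0$, all fixed paths $\omega$ and all
$\epsilon\le1$,
\begin{equation}
\WW^\omega\big(\dist(X_k,a_k)\le s\ (k\le\ell),\ \|\epsilon V_k\|\le s\
(k<\ell)\big)\le K\epsilon^{-d}\exp\Big[\eta\ell-\sum_{k<\ell}\phi(a_k)\Big].
\label{vol}
\end{equation}}

{\it Proof.} Let $\Pi(a)$ be the orthogonal projection onto $E(a)^\perp$, and $q$
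its rank. For $m\ge1$ write $A=DF^m(a)$, $\Pi=\Pi(a)$, $\Pi'=\Pi(F^ma)$ and
$L=\max(1,\sup_{\mathcal R}\|DF^m|_E\|)$. Invariance of $E$ gives
$\Pi'A=\Pi'A\Pi$. By (H) we can fix $m$ such that $K_1\vartheta^m\le1/2$ and
\begin{equation}
|\Pi'Av|\ge4L\,|\Pi v|\quad\text{for all }a\in\mathcal R,\ v\in\mathbb R^d.
\label{dom}
\end{equation}

The input reaches every unstable direction. Indeed, for a unit vector $y$ in the
range of $\Pi'$, choose $|v|\le1$ with $\Pi'Av=-y$. Equation (\ref{stab})
supplies a path of energy at most $K_1$ whose image under $\Pi'\mathcal L_m$ is
within $1/2$ of $y$. Regard $\Pi'\mathcal L_m$ as an operator on the Hilbert
space of paths of finite energy. Its adjoint is then bounded below by
$\beta=1/(2\sqrt{K_1})$. Let $e_1,\dots,e_q$ be an orthonormal basis of the range
of the adjoint, and put $T\alpha=\mathcal L_m\sum\alpha_ie_i$. We obtain
\begin{equation}
|\Pi'T\alpha|\ge\beta|\alpha|,\qquad|T\alpha|\le K|\alpha|
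\qquad(\alpha\in\mathbb R^q).
\label{trans}
\end{equation}

Suppose that the event in Eq.~(\ref{vol}) is not empty. Then
$\dist(Fa_k,a_{k+1})$ tends to zero with $s$, uniformly. In particular $q$ is the
same for all $a_k$. For small $s$, the sum of $\phi$ over $m$ consecutive points
$a_k$ is within $\eta/2$ of its sum along the true orbit of the first one. So we
may group the slots $m$ at a time, absorb an incomplete group in $K$, and prove
the bound with $\eta/2$ in the case $m=1$. The cases $q=0$ and $\ell=0$ are
trivial.

Consider the cones $\{v:|v|\le\sigma|\Pi(a)v|\}$, with $\sigma$ large. For $v$ in
the cone at $a$, Eq.~(\ref{dom}) gives
\[
|Av|\le(\|A\|+L\sigma)|\Pi v|\le2L\sigma|\Pi v|\le\tfrac\sigma2|\Pi'Av|.
\]
By Eq.~(\ref{trans}), $|T\alpha|\le\frac\sigma2|\Pi'T\alpha|$ as well. Also, $A$
multiplies projected $q$-dimensional volumes by exactly $e^{\phi(a)}$. By
compactness, when $s$ is small, every matrix close enough to $DF(a_k)$ has three
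properties:

(i) it maps the cone at $a_k$ into the cone at $a_{k+1}$;

(ii) it does not shorten the projection of a vector in the cone;

(iii) on $q$-dimensional subspaces of the cone, it multiplies projected volumes
by at least $e^{\phi(a_k)-\eta/2}$.

\noindent Likewise, every matrix close enough to $T$ has its range in the cone at
$a_1$, and its projection is bounded below by $\beta/2$.

Write $\epsilon V_0=\sum\alpha_ie_i+w'$, where $\alpha$ is normal with covariance
$\epsilon^2I$ and is independent of $w'$. Condition on $w'$ and on all later
$V_k$, and let $\Xi\subset\mathbb R^q$ be the set of $\alpha$ for which the event
occurs. For two points of $\Xi$, the difference between the trajectories is
propagated by averages of derivatives of $\Phi$ along short segments. These
averages are close to $T$ in the first slot and to $DF(a_k)$ afterwards. By (i)
and (ii), the map $\alpha\mapsto\Pi(a_\ell)(X_\ell-a_\ell)$ is injective on
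$\Xi$. By (i) and (iii), its Jacobian there is at least
\[
(\beta/2)^q\exp\sum_{1\le k<\ell}[\phi(a_k)-\eta/2].
\]
Its image lies in a ball of radius $s$, so the change of variables formula bounds
the volume of $\Xi$. The density of $\alpha$ is at most $\epsilon^{-d}$, and
Eq.~(\ref{vol}) follows. $\square$

\section{Upper bounds on the rate}\label{app:upper}

With local feedback, (F1) gives
\begin{equation}
I(\msg;Y)\le I(\msg;V)\le\EE\,\KL(\PP_{V|\msg}\|\WW)\le nc.
\label{link}
\end{equation}
Fano's inequality then gives $C_{\epsilon,\delta}(c)\le c$.

For the other bounds, fix $\delta$. Take a sequence $\epsilon\to0$ and codes of
rate $R$, all with the same kind of feedback, whose lengths satisfy
$n\ge\epsilon^{-2}$ and whose error probabilities tend to zero. Set $u=0$ after
time $n$. Limits below are along this sequence, and $\eta>0$ is arbitrary.

\medskip
{\it Step 1: large kicks are rare.} The Cauchy-Schwarz and Doob inequalities give
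$\sum_{k<n}\EE\|V_k\|^2\le(8+4c)n$. By (A1), the excess
$E_k=\max\{0,|X_k|_*-K_0/(1-\theta_0)\}$ satisfies
$E_{k+1}\le\theta_0E_k+K_0\epsilon^2\|V_k\|^2$. Hence
$\sum_{k<n}\EE E_k=O(n\epsilon^2)$. Let $M_0$ be the compact set of states with
excess at most $1$. For a small $r>0$, call slot $k$ {\it bad} if
$X_k\notin M_0$ or $\|\epsilon V_k\|>r$. The number $n_*$ of bad slots satisfies
\begin{equation}
\EE\,n_*=O(n\epsilon^2)\quad\text{for each fixed }r.
\label{bad}
\end{equation}

Let $\tau$ be uniform on $\{0,\dots,n-1\}$ and independent of everything else.
Along a subsequence, the law of $X_\tau$ converges to a measure $\mu$ on $M_0$.
Since $\epsilon V_\tau\to0$ in probability, $\mu$ is $F$-invariant. For each $j$,
the law of $(X_\tau,\dots,X_{\tau+j-1})$ converges to that of an orbit segment
distributed by $\mu$.

\medskip
{\it Step 2: the itinerary.} Choose a finite partition of $M$ with $\mu$-null
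boundaries, whose cells meeting $M_0$ have diameter at most $r$. Pick a point of
$M_0$ to represent each such cell. Let $Z_k$ be the representative of the cell of
$X_k$, or the symbol $*$ if slot $k$ is bad, and let $Z=(Z_0,\dots,Z_{n-1})$.
Subadditivity and concavity of entropy, used as in Misiurewicz's proof of the
variational principle \cite{walters}, give
$H(Z)\le(n/j)H(Z_\tau,\dots,Z_{\tau+j-1})+O(j)$. Taking the limit, and then
letting $j\to\infty$,
\begin{equation}
\limsup H(Z)/n\le h(\mu).
\label{ent}
\end{equation}

\medskip
{\it Step 3: the readings add little to the itinerary.} Let $\PP'$ be the law of
the system with the same encoder when the mean of $Y_k$ is replaced by
$\gamma(Z_k,0)$, or by $0$ if $Z_k=*$. By the chain rule,
\[
\KL(\PP\|\PP')=\frac1{2\delta^2}\sum_{k<n}
\EE\,|\gamma(X_k,\epsilon V_k)-\gamma(Z_k,0)|^2,
\]
with $\gamma(*,0)=0$. By continuity of $\gamma$ and Eq.~(\ref{bad}), this is at
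most $\eta n$ if $r$, and then $\epsilon$, are small.

Under $\PP'$, the law of $(Z,Y)$ given $\msg$ has the form
$\pi(z|\msg,y)\,\mathsf N(dy|z)$, where $\mathsf N$ is the Gaussian law of the
modified readings. For local feedback, $\pi=\PP(z|\msg)$. For receiver feedback,
$\pi=\WW^{\omega}(Z=z)$, where $\omega$ is the integral of the signal that the
encoder would produce from $\msg$ and the fixed sequence $y$. Mutual information
is at most the mean relative entropy to any fixed reference law. With the
reference $\PP(z)\,\mathsf N(dy|z)$ we get
\begin{equation}
I(\msg;Y)\le I(\msg;Z,Y)\le\KL(\PP\|\PP')+H(Z)+\EE\ln\pi(Z|\msg,Y).
\label{key}
\end{equation}
Since $\pi\le1$, Fano's inequality and Eq.~(\ref{ent}) give $R\le h(\mu)+\eta$.
The measure $\mu$ does not depend on $\eta$, so
\begin{equation}
R\le h(\mu)\le\htop .
\label{first}
\end{equation}
This completes the proof of Theorem 1.

\medskip
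{\it Step 4: every itinerary is unlikely.} Now assume (H). Extend $\phi$ to a
bounded continuous function on $M$, and put $\phi(*)=0$. Take $s$ from Lemma 3,
reduced if necessary so that $\phi$ varies by at most $\eta$ within distance $s$
of any point of $\mathcal R$. Let $U$ be the open $s/2$-neighborhood of
$\mathcal R$.

For some $r_0>0$, no periodic $2r_0$-pseudo-orbit meets $M_0\setminus U$.
Otherwise a limit point would be chain recurrent and outside $U$. Cover $M_0$ by
$j_0$ sets of diameter at most $r_0$. An $r_0$-pseudo-orbit in $M_0$ then has at
most $j_0$ terms outside $U$, since two such terms in the same set would close a
periodic $2r_0$-pseudo-orbit. Choose $r\le s/2$ so small that every stretch of a
possible itinerary that contains no $*$ is an $r_0$-pseudo-orbit.

Let $z$ be a possible itinerary with $n_*$ stars. Delete the stars and the
letters outside $U$. At most $(n_*+1)(j_0+1)$ letters are deleted, and at most
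that many runs of consecutive letters remain. Apply Lemma 3 to each run,
conditionally on the stimulus before it, with $a_k$ a nearest point of
$\mathcal R$ to $z_k$. Multiplying the bounds gives, for every $\omega$,
\begin{equation}
\ln\WW^\omega(Z=z)\le-\sum_{k<n}\phi(z_k)+2\eta n+K(n_*+1)\ln(2/\epsilon).
\label{word}
\end{equation}
By Eq.~(\ref{bad}), the last term has expectation
$O(n\epsilon^2\ln(1/\epsilon))=o(n)$. If $r$ is small, the limit of
$n^{-1}\EE\sum\phi(Z_k)$ is at least
$\int\phi\,d\mu-\eta=\lambda^+(\mu)-\eta$. So the expectation of the right side
of Eq.~(\ref{word}) is at most $n[-\lambda^+(\mu)+3\eta+o(1)]$.

\medskip
{\it Step 5: conclusion.} For receiver feedback, Eq.~(\ref{word}) bounds $\ln\pi$
directly, because it is uniform in $\omega$. Equations (\ref{ent}) and
(\ref{key}) give
\begin{equation}
R\le h(\mu)-\lambda^+(\mu)\le0 .
\label{zero}
\end{equation}
This proves the last statement of Theorem 2. Applied to the code with one message
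and $u=0$, it also shows that some $\mu$ obeys Pesin's identity. Hence
$P(t)\ge0$ for $0\le t\le1$.

For local feedback, data processing and Eq.~(\ref{link}) give
\[
\EE\ln\PP(Z|\msg)=\EE\,\KL(\PP_{Z|\msg}\|\WW_Z)+\EE\ln\WW_Z(Z)
\le nc+\EE\ln\WW_Z(Z),
\]
where $\WW_Z$ is the law of $Z$ when $u=0$. Using Eq.~(\ref{word}) with
$\omega=0$, we obtain
\begin{equation}
R\le c+h(\mu)-\lambda^+(\mu)
\label{second}
\end{equation}
for the same $\mu$ as in Eq.~(\ref{first}). If $\lambda^+(\mu)\le c$, then
$R\le h(\mu)\le G(c)$. Otherwise, Ruelle's inequality gives
$c+h(\mu)-\lambda^+(\mu)\le c\,h(\mu)/\lambda^+(\mu)\le G(c)$. Thus
$\overline C(c)\le G(c)$, and $C(c)=G(c)$ by Theorem 1.

It remains to identify $G$. If $\theta\lambda^+(\mu)\le c$ and $0\le t\le1$, then
$\theta h(\mu)\le tc+\theta P(t)\le tc+P(t)$. Conversely, let $t$ be the slope of
a supporting line of the concave function $G$ at $c$. Since $G$ is nondecreasing,
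$G(0)=0$ and $G(c)\le c$, we have $0\le t\le1$. For every $\mu$,
\[
h(\mu)\le G(\lambda^+(\mu))\le G(c)+t[\lambda^+(\mu)-c],
\]
so $tc+P(t)\le G(c)$. This completes the proof of Theorem 2. $\square$

\section{Verification of the assumptions}\label{app:ex}

{\it The coupled maps.} Let $0<\kappa<\pi/4$. The torus is compact, so (A1) holds
and $\mathcal A=\mathbb T^2$. The matrix $DF$ has diagonal entries $2-a$ and
off-diagonal entries $a=\kappa\cos2\pi\Delta$.

For (A2), note that $a$ vanishes only on the set $\{\Delta=\pm1/4\}$, and that
$g(\pm1/4)=\pm(1/2-\kappa/\pi)$ lies outside this set. So $a\ne0$ at time $k=1$
or $k=2$. The inputs in slots $k-1$ and $k$ move $\zeta_{k+1}$ along the
independent vectors $(2-a,a)$ and $(1,0)$, and can make it zero.

For (A3), the input sets $x_k$ freely for $k\ge1$. The choice of $x_1$ moves
$y_2$ over an arc of length $\kappa/\pi$. Setting $x_k=y_k$ afterwards doubles
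this arc in each slot, until it covers the circle. The last input sets $x$.

For (A4), two complete orbits with the same sequence $y_k$ have
$\sin2\pi\Delta_k=\sin2\pi\Delta_k'$ for all $k$. If they differ at time $k+1$,
they also differ at time $k$, so $\Delta+\Delta'\equiv1/2$ at both times. But
then
$\Delta_{k+1}+\Delta_{k+1}'\equiv-(2\kappa/\pi)\sin2\pi\Delta_k\not\equiv1/2$,
a contradiction.

For (H), the matrix $DF$ has the constant eigenvectors $(1,1)$ and $(1,-1)$, with
eigenvalues $2$ and $g'(\Delta)=2-2a$. If $\kappa<1/2$, take $E=0$. If
$\kappa>1/2$, the lift of $g$ is odd, increasing and strictly convex on
$[0,1/2]$, with $g'(0)<1$ and $g(1/2)=1$. It has one fixed point $\Delta_*$ in
$(0,1/2)$. The interval $(-\Delta_*,\Delta_*)$ is attracted to $0$, and
$g'\ge g'(\Delta_*)>1$ on $[\Delta_*,1-\Delta_*]$. The points that never leave
the latter interval form the Cantor set $\Lambda$ of an expanding map with two
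full branches. Hence $\mathcal R$ lies in
$\{\Delta=0\}\cup\{\Delta\in\Lambda\}$. Take $E=\mathbb R(1,-1)$ on the first
piece and $E=0$ on the second.

\medskip
{\it The neuron chain.} Replace $\epsilon V$ by a continuous path $w$, and put
$\tilde x_i=x_i-\delta_{i1}w$. In these variables Eq.~(\ref{hr}) is an ordinary
differential equation that depends smoothly on $w$. Let
$\Upsilon=\sum_i(40\tilde x_i^2+y_i^2+z_i^2)$. In $\dot\Upsilon/2$ we use
\[
-40\tilde x_ix_i^3\le-30x_i^4+Kw^4,\qquad -5x_i^2y_i\le25x_i^4+y_i^2/4 .
\]
The remaining terms containing $y_i$ or $z_i$ are linear in them, apart from
$-y_i^2-r_sz_i^2$, and have coefficients of degree at most one in $(x,w)$. All
other terms have degree at most three in $(x,w)$. Young's inequality therefore
gives $\dot\Upsilon\le-\beta_0\Upsilon+K(1+w^4)$ for some $\beta_0>0$. Solutions
exist for all positive times, and $\Phi$ is smooth. Taking square roots gives
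(A1).

The other three assumptions follow from the chain structure. The pair
$s_i=(y_i,z_i)$ solves a stable linear equation forced by a polynomial in $x_i$.
For $i\ge2$, the voltage equation can be solved for the preceding voltage:
\begin{equation}
\kappa x_{i-1}=\dot x_i-\mathsf p_i(x_i,s_i)-\kappa x_{i+1},
\label{chain}
\end{equation}
where $\mathsf p_i$ is a polynomial and $x_{Q+1}=0$.

For (A4), take two bounded complete solutions with the same $x_Q$. The difference
of their $s_Q$ is a bounded complete solution of an unforced stable equation, so
it is zero. Equation (\ref{chain}) shows that they have the same $x_{Q-1}$.
Induction along the chain shows that they coincide.

For (A3), observe that any smooth function $x_Q(t)$, together with the values
$s_i(0)$, determines in turn $s_Q,x_{Q-1},s_{Q-1},\dots,x_1,s_1$, and finally an
input $w$ that produces them. The value $x_{Q-j}(0)$ equals
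$\kappa^{-j}x_Q^{(j)}(0)$ plus a polynomial in lower derivatives and the
$s_i(0)$. So any initial state can be matched by choosing the derivatives of
$x_Q$ at $0$ of order less than $Q$.

Let $\bar X(t)$ be a complete solution in $\mathcal A$. All its derivatives are
bounded. Choose $x_Q$ to match the initial state and to equal $\bar x_Q$ for
$t\ge1$. Then $s_Q-\bar s_Q$ decays exponentially with all its derivatives. By
Eq.~(\ref{chain}) so does $x_{Q-1}-\bar x_{Q-1}$, and by induction so does the
whole difference $X-\bar X$. The constants are uniform over $\bar X$ and over
initial states in a compact set. Choosing $\bar X(m)$ to be the target gives (A3)
for large $m$.

The linearized equations have the same chain structure, with coefficients whose
derivatives are all bounded. The same construction drives any tangent vector
exponentially to zero, which gives (A2).

\end{document}
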